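\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title[Networks of systems with SNIC bifurcations]{Interaction of arbitrarily many systems with saddle-node bifurcations on invariant circles:\\ the canonical model and its mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Class I neurons and overdamped Josephson junctions begin to oscillate through a saddle-node bifurcation on an invariant circle (SNIC). Baesens and MacKay analysed two weakly coupled units of this kind, with networks as the eventual aim. Here we treat any number of units, on any graph, with any smooth pairwise coupling and bounded delays. Each connection contributes one complex coefficient, whose real part is the parameter found by Baesens and MacKay and whose imaginary part is a principal value along the spike. We prove that the resulting singular network of quadratic integrate-and-fire units is globally well posed. It approximates every solution near the invariant torus, on the time scale of firing, with an error that is a power of the coupling strength and is independent of the size of the network. We deduce a mean-field limit that allows synchronous initial states. We also prove that large populations of SNIC units with Lorentzian currents obey the firing-rate equations of Montbri\'o, Paz\'o and Roxin, including their extension to gap junctions.
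\end{abstract}
\maketitle
\noindent{\bf Keywords}: saddle-node on invariant circle; class I neuron; gap junction; canonical model; mean-field limit.\\
\noindent{\bf MSC}: 37N25, 37Gxx, 34C15, 60K35

\section{Introduction}

A system with a saddle-node on an invariant circle (SNIC) lies on the border between rest and repetitive firing. On one side of the bifurcation it has a stable equilibrium. On the other it makes a large excursion, or spike, at long regular intervals. This is the usual description of class I neurons \cite{EK,HI}, and it applies also to overdamped Josephson junctions \cite{LHM}.

Mathematically, a single unit is well understood. At distance $\eps^2m$ from the bifurcation, magnify the state near the saddle-node by $1/\eps$ and use the slow time $\tau=\eps t$. As $\eps\to0$ one obtains
$$X'=m+X^2,$$
where $X$ returns from $-\infty$ whenever it reaches $+\infty$ \cite{EK}. This is the quadratic integrate-and-fire (QIF) neuron.

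Baesens and MacKay \cite{BM} studied two units with general weak coupling. They reduced the flow near the pair of saddle-nodes to
\begin{equation}\label{eq:BM}
\dot x_1=\mu_1+x_1^2+\delta_1x_2,\qquad \dot x_2=\mu_2+x_2^2+\delta_2x_1,
\end{equation}
bounded the effect of a spike, and obtained global bifurcation diagrams for $\delta_1\delta_2>0$. They intended this as the beginning of a theory of networks, and left delays aside. The local system \eqref{eq:BM} with $\delta_1\delta_2<0$ has since been explored in \cite{APS}. For more units, the closest result is the pulse-coupled canonical model of Hoppensteadt and Izhikevich (\cite[Ch.~8]{HI}, \cite{Iz}). It concerns a fixed number of units, joined by synapses that transmit essentially nothing below threshold. This excludes gap junctions and the coupling terms in \eqref{eq:BM}.

A large literature starts instead from a QIF network and passes to infinitely many units. Following Ott and Antonsen \cite{OA1} (see also \cite{LBS}), Montbri\'o, Paz\'o and Roxin \cite{MPR} found that a population with Lorentzian currents is described by two ordinary differential equations. Gap junctions were added in \cite{La,PDRDM,MP}. These derivations begin with the continuity equation for the infinite population. We know of no proof that finite QIF networks with instantaneous pulses or gap junctions converge to these equations, nor that networks of general smooth SNIC units do. One obstacle is that $X$ has a pole at each spike, so the input to a unit is not locally integrable. Another is that many units may fire together. For noisy leaky integrate-and-fire units this can make the mean-field equation blow up \cite{CCP}, and global classical solutions require a restriction on the excitation \cite{DIRT}.

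The aim of this paper is to go rigorously from a general weakly coupled network to both the finite and the infinite QIF network. We identify a complex coefficient $c_{jk}=a_{jk}-i\kappa_{jk}/\pi$ for each connection, and show that the network is governed by
\begin{equation}\label{eq:formal}
X_j'=m_j+b_jX_j+X_j^2+\sum_k\big(a_{jk}\,\mathrm{p.v.}\,X_k+\kappa_{jk}\,n_k'\big),
\end{equation}
where $n_k$ counts the spikes of unit $k$ and p.v.\ denotes the principal value in time. There are three main results.
\begin{itemize}
\item The model \eqref{eq:formal} has unique solutions for all time, through any pattern of simultaneous spikes. It approximates the original network uniformly in the number of units (Theorem~\ref{thm:main}).
\item On any graph whose degrees are large compared with the logarithm of its size, every unit follows a mean-field equation. The initial distribution need not have a density (Theorem~\ref{thm:mf}).
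\item Large globally coupled populations with Lorentzian currents and initial states obey
\begin{equation}\label{eq:W}
W_\alpha'=\zeta_\alpha+b_\alpha W_\alpha+W_\alpha^2+\re\sum_\beta c_{\alpha\beta}W_\beta ,
\end{equation}
where $\im W_\alpha/\pi$ is the firing rate of population $\alpha$. The limits of weak coupling and large size can be taken in any manner, and the shape of a more general initial distribution is forgotten exponentially fast (Theorem~\ref{thm:lor}).
\end{itemize}
Equation \eqref{eq:W} contains the equations of \cite{MPR,PDRDM,MP}. It is also \eqref{eq:BM} continued to complex states, and Section~\ref{sec:boundary} shows that \eqref{eq:formal} is its boundary value.

We borrow several standard tools: quasi-derivatives for Sturm--Liouville equations with singular potentials \cite{SS}, comparison of a network with independent copies of its limit \cite{Sz}, and evaluation of Lorentzian averages by analyticity \cite{Ll,OA1}. The main new step is Proposition~\ref{prop:stab}, a stability estimate independent of the size of the network. It is in the spirit of Yudovich's argument for log-Lipschitz flows \cite{Y}. Here a direct estimate loses two logarithms instead of one. We compensate by using the fact that a unit is insensitive to its input just before it fires.

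Throughout, a dot denotes $d/dt$ and a prime $d/d\tau$. We fix $T\ge1$ and write $\|\cdot\|_q$ for the $L^q$ norm over $0\le\tau\le T$. Constants $C$ depend only on the types of unit, on a bound $K\ge1$ for the data, and on $T$ where it appears. They never depend on $\eps$ or on the number of units. We allow $K$ to be enlarged from one statement to the next.

\section{Product system}\label{sec:prod}

A {\em unit} is a smooth vector field $f$ on a Euclidean space with a $C^4$ invariant circle $\Gamma$, consisting of an elementary saddle-node at $0$ and a homoclinic orbit $z^h(t)$. We require $\Gamma$ to attract exponentially: near $\Gamma$, the flow for time $t$ multiplies the distance to $\Gamma$ by at most $Ce^{-t/C}$. This holds at any SNIC whose non-zero eigenvalues have negative real part, by normal hyperbolicity \cite{F,BM}. Systems on a circle or a cylinder are included by embedding them.

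Normalise the right and left null vectors $e,\ell$ of $Df(0)$ by $\ell e=1$ and $\frac12\ell D^2f(0)(e,e)=1$. Choose a compact tubular neighbourhood $\cN$ of $\Gamma$ and a $C^4$ angle $\theta:\cN\to\R/\pi\Z$ that restricts to a diffeomorphism on $\Gamma$, with $\theta(0)=0$ and $D\theta(0)=\ell$. On $\Gamma$,
$$\dot\theta=A_0(\theta)\sin^2\theta,$$
where $A_0$ is positive and $C^1$, and $A_0(0)=1$. A {\em spike} is a passage of $\theta$ through $\pi/2$. We write $y=\dist(z,\Gamma)$, so that $|z|\le C(|\sin\theta|+y)$.

To a real $C^2$ function $g$ on $\cN$ with $g(0)=0$ we attach the numbers
\begin{equation}\label{eq:c}
a(g)=Dg(0)e,\qquad \kappa(g)=\lim_{S\to\infty}\int_{-S}^Sg(z^h(t))\,dt,\qquad c(g)=a(g)-\frac{i}{\pi}\kappa(g).
\end{equation}
To see that the limit exists, note that by Taylor expansion
\begin{equation}\label{eq:chi}
\chi(\theta)=\frac{g|_\Gamma}{A_0\sin^2\theta}-a(g)\cot\theta
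\end{equation}
is continuous and bounded by $C\|g\|_{C^2}$. Since $|\sin\theta(z^h(\pm S))|\sim1/S$, the cotangent contributes nothing in the limit, and $\kappa(g)=\int_0^\pi\chi\,d\theta$.

The product system consists of $N$ units $f_1,\dots,f_N$ taken from a fixed finite list.

\section{Effect of weak coupling}

\subsection{First steps}

The coupled system is
\begin{equation}\label{eq:net}
\dot z_j=f_j(z_j)+\eps\sum_{k=1}^NG_{jk}\big(z_j(t),z_k(t-t_{jk})\big)+\eps^2H_j(z_j).
\end{equation}
We assume that, for some weights $w_{jk}\ge0$,
\begin{equation}\label{eq:hyp}
G_{jk}(0,0)=0,\qquad \|G_{jk}\|_{C^2}\le Kw_{jk},\qquad \sum_kw_{jk}\le K,\qquad 0\le t_{jk}\le K.
\end{equation}
Terms with $k=j$ are allowed, and the $G_{jk}$, $H_j$ and $t_{jk}$ may depend on $\eps$. The first condition fixes the origins of state and parameter space. If only $\ell_j\sum_kG_{jk}(0,0)=0$ holds, a shift of each $z_j$ by $O(\eps)$ restores it, with bounded changes to $G_{jk}$ and $H_j$. The factor $\eps^2$ places the bifurcation parameters on the scale at which they compete with the coupling. This is the scale of the cusp at the centre of the diagrams of \cite{BM}.

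The coefficients of \eqref{eq:formal} are
\begin{equation}\label{eq:coef}
m_j=\ell_jH_j(0),\qquad b_j=\sum_k\ell_jD_1G_{jk}(0,0)e_j,\qquad c_{jk}=c\big(\ell_jG_{jk}(0,\cdot)\big).
\end{equation}
As an example, for units $\dot\phi=1-\cos\phi$ and $G_{jk}=a\sin\phi_k+\hat a(1-\cos\phi_k)$, take $\theta=\phi/2$ to find $c_{jk}=a-i\hat a$. Thus every complex value occurs.

We call a solution of \eqref{eq:net} {\em admissible} if each $z_j$ is continuous with values in $\cN_j$ on $[-K,0]$, and $y_j(0)\le K\eps$. Its scaled states are $X_j=\eps^{-1}\tan\theta_j$, and $n_j(\tau)$ is the number of spikes of unit $j$ at slow times in $(0,\tau]$. We say it is {\em prepared at} $X^0\in\R^N$ if on $[-K,0]$ each $z_j$ is the point of $\Gamma_j$ with $X_j=X_j^0$.

\subsection{Reduced system}

To give \eqref{eq:formal} a meaning, consider first one Riccati equation
$$X'=AX^2+BX+M+U',$$
with bounded measurable coefficients and $A$ bounded below by a positive constant. We call $U$ the {\em input}. The substitution $X=U-p/u$ turns this into
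\begin{equation}\label{eq:lin}
u'=A(p-Uu),\qquad p'=(AU+B)(p-Uu)-Mu,
\end{equation}
which makes sense for every real $U\in L^2_{\rm loc}$. Let $\xi=(u,p)$ be a non-zero real solution. The first equation gives
\begin{equation}\label{eq:u}
\big(ue^{\int AU}\big)'=Ape^{\int AU}.
\end{equation}
Hence the zeros of $u$ are isolated, and at each of them $u/p$ changes sign from negative to positive. They are the spikes. Let $n(\tau)$ count those in $(0,\tau]$, and define the {\em output}
$$L=-\log|u|+i\pi n.$$
When $A=1$ we have $X=-u'/u$, so $L$ is a primitive of $\mathrm{p.v.}\,X+i\pi n'$. Adding a constant to $U$, and the same multiple of $u$ to $p$, changes none of $u$, $X$ and $L$.

A solution of the {\em canonical model} is a family of non-zero solutions $\xi_j$ of \eqref{eq:lin}, with $A=1$, $B=b_j$, $M=m_j$ and inputs $U_j\in L^2_{\rm loc}$, such that
\begin{equation}\label{eq:can}
U_j=U_j^0+\re\sum_kc_{jk}L_k
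\end{equation}
for some constants $U_j^0$. It is {\em prepared at} $X^0$ if $\xi_j(0)=(1,-X_j^0)$ and $U_j^0=0$. Other values of these data allow a start in the middle of a spike.

Between spikes this is the quadratic differential equation given by \eqref{eq:formal}. If unit $k$ alone fires at $\tau_0$, then for $j\ne k$ we have $X_j(\tau_0+\sigma)-X_j(\tau_0-\sigma)\to\kappa_{jk}$ as $\sigma\downarrow0$, although both terms diverge when $a_{jk}\neq0$.

We compare two trajectories of a unit by
$$\dist_T=\int_0^T\big(|\arctan X-\arctan\tilde X|+|n-\tilde n|\big)\,d\tau .$$
The second term is the sum of the differences between corresponding spike times, each truncated at $T$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp} and $\|H_j\|_{C^1}\le K$. There are positive constants $\eps_0,\gamma,C$, independent of $N$, such that the following hold for $0<\eps\le\eps_0$.
\begin{enumerate}
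\item[(a)] For any constants $U_j^0$ and non-zero vectors $\xi_j(0)$, the canonical model has exactly one solution on $[0,\infty)$.
\item[(b)] Admissible solutions of \eqref{eq:net} exist for all $t\ge0$. In both systems, the number of spikes of a unit in a slow time interval of length $1$ has a bound depending only on $K$ and the list of units.
\item[(c)] For every admissible solution of \eqref{eq:net} there is a solution of the canonical model such that $\dist_T\le C\eps^\gamma$ for every unit. If the former is prepared at $X^0$, with all $|X^0_j|\le K$, then the latter can be taken to be prepared at $X^0$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{A single driven unit}

For an interval $J$ of length $h$, write $\langle g\rangle_q=(h^{-1}\int_J|g|^q)^{1/q}$. The next two lemmas are proved in Appendix A. The point of the first is that the output grows only linearly with the input, and with a small factor when $J$ is short.

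\begin{lemma}\label{lem:one}
Suppose $K^{-1}\le A\le K$, $|B|\le K\Lambda$ and $|M|\le K\Lambda^2$ on $J$, where $\Lambda\ge1$. For a non-zero solution of \eqref{eq:lin}, put
$$\omega=h^{-1}+\Lambda+\langle U\rangle_2,\qquad R=(u^2+p^2/\omega^2)^{1/2},$$
and let $L_*$ be the value of $-\log R+i\pi n$ at the left end of $J$. Then, with $C$ depending only on $K$,
\begin{enumerate}
\item[(a)] $\log R$ and $n$ vary by at most $C\omega h$ on $J$;
\item[(b)] for $r>0$, the sets $\{|u|\le rR\}$ and $\{|X|\ge\omega/r\}$ have measure at most $Crh$;
\item[(c)] $\langle L-L_*\rangle_4\le C\omega h$ and $\langle\log(1+\eps|X|)\rangle_4\le C(\eps\omega)^{1/4}$.
\end{enumerate}
\end{lemma}

Write $L[U;m,x]$ for the output when $A=1$, $M=m$, $\xi(0)=(1,-x)$ and $B$ is the constant $b$ of the unit in question. In this case $|L_*|\le\log(1+|x|)$ on intervals starting at $0$. So for $\|U\|_2\le K$,
\begin{equation}\label{eq:env}
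\|L[U;m,x]\|_4\le C\varpi(m,x),\qquad\text{where }\ \varpi(m,x)=1+|m|^{1/2}+\log(1+|x|).
\end{equation}

Call a solution on $[0,T]$ {\em $K$-bounded} if the hypotheses of Lemma~\ref{lem:one} hold with $\Lambda=1$, and $\|U\|_2\le K$ and $K^{-1}\le|\xi(0)|\le K$. The lemma then gives
\begin{equation}\label{eq:bdd}
C^{-1}\le|\xi|\le C,\qquad n\le C,\qquad \operatorname{meas}\{|u|\le r\}\le Cr,\qquad \int_0^Te^{|L|/2}\,d\tau\le C.
\end{equation}
Define a continuous angle $\varphi$ by $\xi=\pm|\xi|(\sin\varphi,\cos\varphi)$ and $0\le\varphi(0)<\pi$. Then $n=\lfloor\varphi/\pi\rfloor$.

\begin{lemma}\label{lem:two}
The outputs of $K$-bounded solutions form a precompact subset of $L^2[0,T]$. If two such solutions have $\xi(0)=\tilde\xi(0)$, or have $u(0)=\tilde u(0)=1$, then
\begin{equation}\label{eq:LL}
|\varphi-\tilde\varphi|(\tau)\le C\sup_{[0,\tau]}|\xi-\tilde\xi|,\qquad
|L-\tilde L|\le C|\varphi-\tilde\varphi|+C\frac{|u-\tilde u|}{\min(|u|,|\tilde u|)}.
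\end{equation}
If also $|\xi(0)-\tilde\xi(0)|\le\delta$ and their coefficient matrices in \eqref{eq:lin} differ by at most $\delta$ in $L^1$, then $\|L-\tilde L\|_2\le C\delta^{1/8}$.
\end{lemma}

\subsection{Transit through a spike}

Next we show that each unit of \eqref{eq:net} is exactly a system of the form \eqref{eq:lin}, and find what it transmits. Section~\ref{sec:lor} will need unbounded currents, so we replace the bound on $H_j$ by
\begin{equation}\label{eq:Lam}
\sum_kw_{jk}\Lambda_k\le K,\qquad \eps\Lambda_j\le\eps_1,\qquad\text{where }\ \Lambda_j=1+\|H_j\|_{C^1}^{1/2}.
\end{equation}
Here $\eps_1$ is a small constant depending on $K$ and the list of units. The input $U_j$ of unit $j$ is any primitive in $\tau$ of
$$I_j=\eps^{-1}\sum_k\ell_jG_{jk}\big(0,z_k(t-t_{jk})\big).$$
Errors will be measured by
$$s_j=\sum_kw_{jk}|z_k(t-t_{jk})|,\qquad \cE_j=|\sin\theta_j|+y_j/\eps+s_j+\eps .$$

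\begin{lemma}\label{lem:exact}
Under \eqref{eq:hyp} and \eqref{eq:Lam}, admissible solutions exist for all $t\ge0$ and satisfy
\begin{equation}\label{eq:y}
y_j\le C\eps\Lambda_j,\qquad \|y_j/\eps\|_4\le C\big(\eps^{1/4}+\eps\Lambda_j^2+\|z_j\|_4+\|s_j\|_4\big).
\end{equation}
\begin{enumerate}
\item[(a)] $X_j$ and $n_j$ are those of a solution of \eqref{eq:lin} with input $U_j$, where $C^{-1}\le A_j\le C$, $|B_j|\le C\Lambda_j$, $|M_j|\le C\Lambda_j^2$ and
$$|A_j-1|+|B_j-b_j|+|M_j-m_j|\le C\Lambda_j^2\cE_j.$$
\item[(b)] Let $L_j$ be its output. If $g(0)=0$, $\|g\|_{C^2}\le1$ and $0\le t_0\le K$, then
\begin{equation}\label{eq:out}
\int_0^{\tau/\eps}g(z_j(t-t_0))\,dt={\rm const}+\re\big(c(g)L_j(\tau)\big)+\rho(\tau)+\int_0^\tau\hat\rho\,d\sigma,
\end{equation}
where
$$|\rho|\le C\log(1+\eps|X_j|)+C\int_{\tau/\eps-K}^{\tau/\eps}|z_j|\,dt,\qquad |\hat\rho|\le C\min(\Lambda_j,\Lambda_j^2\cE_j).$$
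For a prepared solution, normalised by $u_j(0)=1$, the constant has modulus at most $C\log(1+\eps|X_j^0|)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix B. It treats each unit as a forced system and does not use an invariant torus for the network. That is why neither the delays nor the size of $N$ cause trouble.

\subsection{Bounds on the inputs}

\begin{lemma}\label{lem:apriori}
Assume \eqref{eq:hyp} and \eqref{eq:Lam}. There is $h\in(0,1]$, depending only on $K$ and the list of units, with the following property. Take an admissible solution with $\eps\le h$, or a solution of the canonical model. On every interval of length $h$, each $U_j$ is within $C$ of a constant in the norm $\langle\cdot\rangle_4$, and unit $j$ fires at most $C\Lambda_j$ times.

If the solution is prepared at $X^0$, with $U_j(0)=0$ and $\sum_kw_{jk}\log(1+|X_k^0|)\le K$ for all $j$, then the constant on $[0,h]$ can be taken to be $0$.
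\end{lemma}

\begin{proof}
Let $J$ have length $h\le1$, and let $\Omega=\max_j\langle U_j-\bar U_j\rangle_2<\infty$, where $\bar U_j$ is the mean over $J$. Apply Lemma~\ref{lem:one} to unit $k$ with input $U_k-\bar U_k$, so that
$$1\le\omega_kh\le1+h\Lambda_k+h\Omega.$$
Then $L_k$ is within $C\omega_kh$ of a constant in $\langle\cdot\rangle_4$. So is the right side of \eqref{eq:out}, because $\eps\le h$ and $|\hat\rho|\le C\Lambda_k$. Summing over $k$ with the weights $w_{jk}$, we find that $U_j$ is within $C_1(1+h\Omega)$ of a constant, where $C_1\ge1$ is independent of $h$. In particular $\Omega\le C_1(1+h\Omega)$, so $\Omega\le2C_1$ if $h\le1/(2C_1)$. The bound on spikes follows from Lemma~\ref{lem:one}(a).

For the last statement, repeat the argument on $[0,h]$ without subtracting means, using $|L_*|\le\log(1+|X_k^0|)$ and the bound on the constant in \eqref{eq:out}.
\end{proof}

This proof applies without change when sums of outputs are replaced by averages of outputs over probability laws, provided that $\Lambda$ has bounded mean (and $\log(1+|X^0|)$ too, for the last statement).

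Suppose now that the constants on $[0,h]$ are bounded. Comparing intervals that overlap by half gives $\|U_j\|_4\le C$. We have $|\sin\theta_j|\le2\log(1+\eps|X_j|)$, so Lemma~\ref{lem:one}(c) on $[0,T]$ and \eqref{eq:y} give
$$\|\log(1+\eps|X_j|)\|_4+\|z_j\|_4\le C(\eps\Lambda_j)^{1/4}.$$
A delay adds at most $C\eps^{1/4}$ to $\|z_j\|_4$, since the initial history lasts for slow time $K\eps$. Hence $\|s_j\|_4\le C\eps^{1/4}$ by \eqref{eq:Lam}, and \eqref{eq:y} yields
\begin{equation}\label{eq:small}
\|\cE_j\|_4+\|\rho\|_4\le C\Lambda_j^2\eps^{1/4}.
\end{equation}

The same bounds give existence. We state it in a form that covers both finite networks, for which the laws below are point masses, and infinite populations.

\begin{lemma}\label{lem:exist}
Consider finitely many equations $U_\alpha=U_\alpha^0+\re\sum_\beta c_{\alpha\beta}\int L_\beta\,d\nu_\beta$. Here $L_\beta$ is the output for $A=1$, $B=b_\beta$, $M=m$ and input $U_\beta$, and $\nu_\beta$ is a probability law for $(m,\xi(0))$. Suppose that $|U^0_\alpha|$, $|b_\beta|$, $|m|$, $|\xi(0)|^{\pm1}$ and $\sum_\beta|c_{\alpha\beta}|$ are at most $K$. Then there is a solution in $L^2[0,T]$, and every solution has $\|U_\alpha\|_4\le C$.
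\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, the right side is a continuous compact map $\cP$ of the inputs. Schaefer's theorem \cite[Theorem 11.3]{GT} says that such a map has a fixed point if the solutions of $U=\sigma\cP(U)$, $0\le\sigma\le1$, form a bounded set. The proof of Lemma~\ref{lem:apriori} bounds all these solutions in $L^4$. The only change is that on $[0,h]$ we use $|L_*|\le C+\log\omega\le C+\log(1/h)+\omega h$.
\end{proof}

\subsection{Stability of the reduced system}

Let $|m_j|$, $|b_j|$, $|U_j^0|$ and $\sum_k|c_{jk}|$ be at most $K$. A {\em $\delta$-solution} of the canonical model is a family of $K$-bounded solutions of \eqref{eq:lin} such that, for every $j$, we have $\|U_j\|_4\le K$ and
$$\|A_j-1\|_2+\|B_j-b_j\|_2+\|M_j-m_j\|_2+\Big\|U_j-U_j^0-\re\sum_kc_{jk}L_k\Big\|_2\le\delta .$$

\begin{proposition}\label{prop:stab}
There are $C,\gamma>0$, depending only on $K$ and $T$, such that any two $\delta$-solutions with the same $U_j^0$ and $\xi_j(0)$ satisfy
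$$\|U_j-\tilde U_j\|_1+\dist_T\le C\delta^\gamma\qquad\text{for every unit }j.$$
\end{proposition}

\begin{proof}
Put
$$D(\tau)=\max_j\int_0^\tau|U_j-\tilde U_j|,\qquad D_1(\tau)=\int_0^\tau D,\qquad D_2(\tau)=\int_0^\tau D_1.$$
Let $\lambda\ge1$ be a free parameter, and put $\eta=\delta+e^{-\lambda}$. We fix a unit and drop its index.

{\em Step 1: truncation of the inputs.} Let $V=U^0+\re\sum_kc_{jk}L_k$. By \eqref{eq:bdd} and Jensen's inequality, $\int_0^Te^{|V|/2K}\le C$. So the part of $V$ where $|V|>8K\lambda$ has $L^2$ norm at most $Ce^{-\lambda}$. The same holds for $\tilde V$. Hence
\begin{equation}\label{eq:trunc}
|U+\tilde U+b|\le C\lambda+F,\qquad\text{with }\|F\|_2\le C\eta\ \text{ and so }\ \|(U-\tilde U)F\|_1\le C\eta .
\end{equation}

{\em Step 2: variation of constants.} Let $\cA(U)$ be the matrix of \eqref{eq:lin} for $A=1$, $B=b$, $M=m$. Since $\|U\|_4\le K$, the true matrix of a $\delta$-solution differs from $\cA(U)$ by at most $C\delta$ in $L^1$. Thus, up to a term of $L^1$ norm at most $C\delta$,
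\begin{equation}\label{eq:diff}
(\xi-\tilde\xi)'=\cA(U)(\xi-\tilde\xi)+(U-\tilde U)\big(-\tilde u,\ \tilde p-(U+\tilde U+b)\tilde u\big).
\end{equation}
The propagator $\Phi(\tau,\sigma)$ of $\cA(U)$ is bounded, because $\|\cA(U)\|_1\le C$. So \eqref{eq:trunc} and \eqref{eq:LL} give
\begin{equation}\label{eq:phi}
|\varphi-\tilde\varphi|\le C(\eta+\lambda D).
\end{equation}

For the first component of $\xi-\tilde\xi$ we can do better. Equation \eqref{eq:u} gives, for $\sigma\le\tau$,
$$|\Phi_{12}(\tau,\sigma)|\le C(\tau-\sigma),\qquad|\tilde u(\sigma)|\le C\big(|\tilde u(\tau)|+\tau-\sigma\big).$$
Therefore \eqref{eq:trunc} and \eqref{eq:diff} give
\begin{align*}
|u-\tilde u|(\tau)&\le C\eta+C\int_0^\tau|U-\tilde U|\,\Big(|\tilde u(\sigma)|+(\tau-\sigma)\big(1+\lambda|\tilde u(\sigma)|\big)\Big)\,d\sigma\\
&\le C|\tilde u(\tau)|\,(D+\lambda D_1)+C(\eta+D_1+\lambda D_2).
\end{align*}
By exchanging the two solutions we may replace $|\tilde u(\tau)|$ here by $\underline u=\min(|u|,|\tilde u|)$. Inserting this and \eqref{eq:phi} in \eqref{eq:LL}, we obtain
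$$|L-\tilde L|\le C(\eta+\lambda D+\lambda D_1)+\frac{C(\eta+D_1+\lambda D_2)}{\underline u}.$$

{\em Step 3: integration across the spikes.} By \eqref{eq:bdd}, the set where $\underline u<e^{-2\lambda}$ has measure at most $Ce^{-2\lambda}$. By the Cauchy--Schwarz inequality it contributes at most $Ce^{-\lambda}$ to $\int|L-\tilde L|$. The integral of $1/\underline u$ over its complement is at most $C\lambda$, again by \eqref{eq:bdd}. Since $D_1$ and $D_2$ are non-decreasing,
\begin{equation}\label{eq:Z}
\int_0^\tau|L-\tilde L|\le CZ(\tau),\qquad\text{where }\ Z=\lambda\eta+\lambda D_1+\lambda^2D_2 .
\end{equation}
This holds for every unit, so the definition of a $\delta$-solution gives $D\le CZ$. Consequently
$$Z'=\lambda D+\lambda^2D_1\le C_2\lambda Z,$$
with $C_2$ independent of $\lambda$. The growth rate is linear in $\lambda$ because the factor $\lambda^2$ in $Z$ comes with two integrations.

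{\em Step 4: iteration.} Suppose $D(\tau_0)\le\delta_0$, where $\delta_0\ge\delta$ and $0<\delta_0\le1/e$. Choose $\lambda=\log(1/\delta_0)$. Then $Z(\tau_0)\le C\lambda^2\delta_0$. For $\tau\le\min(T,\tau_0+1/(4C_2))$ it follows that
$$D(\tau)\le C\lambda^2\delta_0^{3/4}\le C\delta_0^{1/2}.$$
The final bound is trivial for $\delta_0>1/e$, since $D\le C$. Starting from $\tau_0=0$ and making $\lceil4C_2T\rceil$ steps, we reach $D(T)\le\delta_*:=C\delta^{\gamma_*}$ for some $\gamma_*>0$.

We may assume $\delta\le\delta_*\le1/e$. With $\lambda=\log(1/\delta_*)$, the estimates \eqref{eq:phi} and \eqref{eq:Z} bound $\sup|\varphi-\tilde\varphi|$ and $\|n-\tilde n\|_1$ by $C\delta_*^{1/2}$. Finally,
$$\arctan X+\pi n=\arctan(U-\cot\varphi)+\pi\lfloor\varphi/\pi\rfloor$$
is a smooth function of $(U,\varphi)$, with partial derivatives bounded by $1$ and $2(1+U^2)$. So $\dist_T\le C\delta_*^{1/2}$.
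\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:Lam} holds for small $\eps$ after enlarging $K$. Existence in (a) is Lemma~\ref{lem:exist}. Two solutions with the same data are $\delta$-solutions for every $\delta>0$, so they agree. As $T$ is arbitrary, this proves (a). Part (b) is contained in Lemmas~\ref{lem:exact} and~\ref{lem:apriori}.

For (c), choose each $U_j$ to have mean zero on $[0,h]$, and normalise $|\xi_j(0)|=1$. Then $\|U_j\|_4\le C$, and so $\|L_j\|_2\le C$. By Lemma~\ref{lem:exact} and \eqref{eq:small} there are constants $U_j^0$ for which the defining inequality of a $\delta$-solution holds with $\delta=C\eps^{1/4}$. The two norm bounds force $|U_j^0|\le C$. The exact solution with the same $U_j^0$ and $\xi_j(0)$ obeys the bounds of Lemma~\ref{lem:exist}, and Proposition~\ref{prop:stab} compares the two. For a prepared solution take instead $U_j(0)=0$ and $\xi_j(0)=(1,-X_j^0)$. The constants in \eqref{eq:out} are then $O(\eps)$, so we may take $U_j^0=0$.
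\end{proof}

\section{Large networks}

Divide the units into a fixed finite number of populations $\alpha$, of sizes $N_\alpha$. For $j\in\alpha$ and $k\in\beta$ let
$$f_j=f_\alpha,\qquad H_j=m_jH_\alpha,\qquad G_{jk}=w_{jk}G_{\alpha\beta},\qquad t_{jk}=t_{\alpha\beta},$$
where $\ell_\alpha H_\alpha(0)=1$, $G_{\alpha\beta}(0,0)=0$, and $\sum_{k\in\beta}w_{jk}=1$ for all $j$ and $\beta$. Then \eqref{eq:coef} takes the form $b_j=b_\alpha$ and $c_{jk}=w_{jk}c_{\alpha\beta}$.

Let the pairs $(m_j,X_j^0)$ be independent, with law $\nu_\alpha$ in population $\alpha$, and let the network be prepared at $X^0$. We allow $\eps=0$, meaning the canonical model itself. Constants may now depend on the data of the populations, but not on their sizes or on the weights. The {\em mean-field equation} is
\begin{equation}\label{eq:mf}
U_\alpha=\cP(U)_\alpha:=\re\sum_\beta c_{\alpha\beta}\int L[U_\beta;m,x]\,d\nu_\beta(m,x).
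\end{equation}

\subsection{Mean-field limit}

\begin{theorem}\label{thm:mf}
Let the $\nu_\alpha$ be any compactly supported probability laws. Then \eqref{eq:mf} has exactly one solution in $L^2_{\rm loc}[0,\infty)$. There are $\eps_0,\gamma,C>0$ such that, if $0\le\eps\le\eps_0$ and all $w_{jk}\le1/d$, the following holds with probability at least $1-1/N$. Every unit $j\in\alpha$ of the network lies within
$$\dist_T\le C\Big(\eps+\frac{\log N}{d}\Big)^{\gamma}$$
of the single unit with data $(m_j,X_j^0)$ driven by the input $U_\alpha$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:exist} gives a solution on $[0,T]$. Drive each unit $j\in\alpha$ by $U_\alpha$. This family fails to satisfy \eqref{eq:can} by
$$E_j=U_\alpha-\re\sum_\beta\sum_{k\in\beta}w_{jk}c_{\alpha\beta}L[U_\beta;m_k,X_k^0].$$
By \eqref{eq:mf}, $E_j$ is a sum of independent centred random elements of $L^2$, with norms at most $Cw_{jk}$. Since $\sum_kw_{jk}^2\le C/d$, the expectation of $\|E_j\|_2^2$ is at most $C/d$. By the bounded differences inequality \cite{McD}, $\|E_j\|_2$ exceeds its mean by $\sigma$ with probability at most $e^{-\sigma^2d/C}$. So with probability at least $1-1/N$ the family is a $\delta$-solution with $\delta=C(d^{-1}\log N)^{1/2}$. Proposition~\ref{prop:stab} compares it with the canonical model, and Theorem~\ref{thm:main}(c) compares that with \eqref{eq:net}.

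For uniqueness, take equal population sizes and $w_{jk}=1/N_\beta$. With positive probability, two solutions of \eqref{eq:mf} give $\delta$-solutions of the same network with the same data, and $\delta\to0$ as $N\to\infty$. By Proposition~\ref{prop:stab} they coincide.
\end{proof}

The laws may have atoms. A positive fraction of the network can then fire at one instant, and the limit continues uniquely, however strong the excitation.

\subsection{The Lorentzian case}\label{sec:lor}

For $\im\zeta\ge0$, let $\cC_\zeta$ be the Lorentzian (Cauchy) law with centre $\re\zeta$ and half-width $\im\zeta$. It is a point mass if $\zeta$ is real. Take
$$\nu_\alpha=\cC_{\zeta_\alpha}\times\int\cC_v\,d\varrho_\alpha(v),\qquad \im\zeta_\alpha>0,$$
where $\varrho_\alpha$ is a probability law with compact support in the closed upper half-plane. Thus the initial states can have any bounded distribution or any Lorentzian one.

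Let $w_{jk}=1/N_\beta$ for $k\in\beta$. A unit whose current $\eps^2m_j$ is large need not be near its SNIC. So for $\eps>0$ we clip $\eps^2m_j$ to an interval $[-\eps_2,\eps_2]$, where $\eps_2$ is a sufficiently small fixed number.

The limit is expressed by complex functions $W_\alpha(\tau,v)$, continuous in $v\in\operatorname{supp}\varrho_\alpha$, which solve
\begin{equation}\label{eq:Wv}
W_\alpha'=\zeta_\alpha+b_\alpha W_\alpha+W_\alpha^2+\re\sum_\beta c_{\alpha\beta}\widehat W_\beta,\qquad W_\alpha(0,v)=v,\qquad \widehat W_\beta=\int W_\beta\,d\varrho_\beta .
\end{equation}
When each $\varrho_\alpha$ is a point mass, this is \eqref{eq:W}.

\begin{theorem}\label{thm:lor}
\begin{enumerate}
\item[(a)] Equation \eqref{eq:Wv} has a unique solution for all $\tau\ge0$, and $\im W_\alpha>0$ for $\tau>0$.
\item[(b)] Let $\eps\to0$ and $\min N_\alpha\to\infty$ in any manner. Then, in probability,
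$$\frac1{N_\alpha}\sum_{j\in\alpha}n_j(\tau)\to\frac1\pi\int_0^\tau\im\widehat W_\alpha\qquad\text{uniformly on }[0,T].$$
For $\eps>0$ and any $C^2$ observable $g$ with $g(0)=0$, we also have, in probability,
$$\frac1{N_\alpha}\sum_{j\in\alpha}\int_0^{\tau/\eps}g(z_j)\,dt\to\re\Big(c(g)\int_0^\tau\widehat W_\alpha\Big)\qquad\text{in }L^2[0,T].$$
\item[(c)] The diameter of $\{W_\alpha(\tau,v):v\in\operatorname{supp}\varrho_\alpha\}$ in the hyperbolic metric of the upper half-plane tends to $0$ exponentially as $\tau\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\varpi$ of \eqref{eq:env} is integrable for each $\nu_\alpha$. So by Lemma~\ref{lem:two}, $\cP$ is continuous and compact on bounded subsets of $L^2$. In Appendix C we show that any fixed point $U$ yields a solution of \eqref{eq:Wv} on $[0,T]$, with $\im W_\alpha>0$ for $\tau>0$, such that
\begin{equation}\label{eq:avg}
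\iint L[U_\alpha;m,x](\tau)\,d\cC_{\zeta_\alpha}(m)\,d\cC_v(x)=\int_0^\tau W_\alpha(\sigma,v)\,d\sigma .
\end{equation}
Equation \eqref{eq:Wv} is a locally Lipschitz differential equation in a Banach space of continuous functions, so its solution is unique. By \eqref{eq:mf} and \eqref{eq:avg}, $\cP$ has at most one fixed point.

Now consider the network, and write $\varpi_j=\varpi(m_j,X_j^0)$. With probability tending to $1$, the population averages of the $\varpi_j$ are below a fixed constant. On this event \eqref{eq:Lam} holds with a fixed $K$, provided $\eps$ and $\eps_2$ are small. All units of population $\alpha$ share one input $U_\alpha$, with $U_\alpha(0)=0$, and Lemma~\ref{lem:apriori} gives $\|U_\alpha\|_4\le C$. Let $\mathcal B$ be a fixed closed ball of $L^2$ containing these inputs.

Fix $S$, and consider the units with $\varpi_j\le S$. For small $\eps$ their currents are not clipped. By Lemma~\ref{lem:exact}, \eqref{eq:small} and Lemma~\ref{lem:two}, the difference $L_j-L[U_\alpha;m_j,X_j^0]$ and the constant and error terms in \eqref{eq:out} tend to $0$ in $L^2$, uniformly over these units. For every unit, the same quantities have norm at most $C\varpi_j$, by Lemmas~\ref{lem:one} and~\ref{lem:exact}. So the units with $\varpi_j>S$ contribute at most $C\int_{\varpi>S}\varpi\,d\nu_\alpha$ in expectation to their population averages. This is small for large $S$. Hence in population averages we may replace $L_j$ by $L[U_\alpha;m_j,X_j^0]$ and drop the errors in \eqref{eq:out}.

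Next, the law of large numbers holds uniformly over $\mathcal B$:
$$\sup_{U\in\mathcal B}\Big\|\frac1{N_\alpha}\sum_{j\in\alpha}L[U;m_j,X_j^0]-\int L[U;m,x]\,d\nu_\alpha\Big\|_2\to0\quad\text{in probability}.$$
Indeed, on the compact set $\{\varpi\le S\}$ the maps $(m,x)\mapsto L[U;m,x]$ are equicontinuous and take values in a precompact set, by Lemma~\ref{lem:two}. By the Arzel\`a--Ascoli theorem they are uniformly approximated by finitely many of them, and the ordinary law of large numbers applies to those. The set $\{\varpi>S\}$ is controlled by \eqref{eq:env}.

It follows that the inputs of the network satisfy $\|U-\cP(U)\|_2\to0$ in probability. By compactness, any bounded sequence with $U-\cP(U)\to0$ has a subsequence converging to a fixed point. So a fixed point exists, which proves (a) as $T$ is arbitrary. Since it is unique, the inputs converge to it in probability. By \eqref{eq:avg}, the average of the $L_j$ then tends to $\int_0^\tau\widehat W_\alpha$ in $L^2$. This gives both limits in (b) in $L^2$. The first is uniform on $[0,T]$ because the functions are non-decreasing, vanish at $0$, and converge on $[0,T+1]$ to a continuous limit.

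For (c), let $W$ and $\tilde W$ correspond to two values of $v$. The quantity $\Xi=|W-\tilde W|^2/(\im W\im\tilde W)$ is $4\sinh^2$ of half their hyperbolic distance. From \eqref{eq:Wv},
$$\Xi'=-\im\zeta_\alpha\Big(\frac1{\im W}+\frac1{\im\tilde W}\Big)\,\Xi .$$
The proof of Lemma~\ref{lem:apriori}, applied to \eqref{eq:mf}, gives $n(\tau)\le C(1+|m|^{1/2})(1+\tau)$ for all $\tau\ge0$. So \eqref{eq:avg} gives $\int_0^\tau\im W\le C(1+\tau)$. By the Cauchy--Schwarz inequality,
$$\int_1^\tau\frac{d\sigma}{\im W}\ge\frac{(\tau-1)^2}{C(1+\tau)}.$$
As $\Xi(1)$ is bounded, by compactness of the support, (c) follows.
\end{proof}

\section{Consequences for the dynamics}

\subsection{Gap junctions}

Take one population of any class I neuron model. Let $z^1$ be the voltage, measured from its value at the saddle-node, and let $\ell^1,e^1$ be the corresponding components of $\ell,e$. An ohmic gap junction adds $\eps w_{jk}(z_k^1-z_j^1)$ to $\dot z_j^1$. From \eqref{eq:coef},
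$$a=\ell^1e^1,\qquad b=-a,\qquad\kappa=\ell^1\lim_{S\to\infty}\int_{-S}^S(z^h)^1(t)\,dt .$$
Put $W=V+i\pi r$ and $\zeta=\bar m+i\Delta$. Then \eqref{eq:W} becomes
$$r'=\frac\Delta\pi+2rV-ar,\qquad V'=V^2+\bar m-\pi^2r^2+\kappa r .$$
These are the equations of \cite{PDRDM,MP}. A fast chemical synapse that is silent near rest changes only $\kappa$, and $a=0$ gives the equations of \cite{MPR}.

Montbri\'o and Paz\'o \cite{MP} observed that a gap junction also acts as a pulse coupling if the peak and reset values of a QIF neuron are chosen asymmetrically. Theorem~\ref{thm:lor} shows that this term is generically present for smooth neurons and gives its value, as the principal value of the area under the action potential. Thus the phase portraits found in those papers describe, over any bounded slow time, large networks of any neuron near a SNIC.

\subsection{Finite networks as boundary values}\label{sec:boundary}

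Fix a finite network and $X^0\in\R^N$. For $0<\sigma\le1$, let $W^\sigma$ solve
$$W_j'=m_j+i\sigma+b_jW_j+W_j^2+\re\sum_kc_{jk}W_k,\qquad W_j(0)=X_j^0 .$$
{\em As $\sigma\to0$, the functions $\int_0^\tau W_j^\sigma$ converge in $L^2[0,T]$ to the outputs $L_j$ of the canonical model prepared at $X^0$.}

To see this, use Theorem~\ref{thm:lor} with one population for each unit. The corresponding inputs $U^\sigma_j$ are bounded in $L^4$, by the proof of Lemma~\ref{lem:apriori}. By \eqref{eq:avg}, \eqref{eq:env} and Lemma~\ref{lem:two}, the difference $\int_0^\tau W_j^\sigma-L[U_j^\sigma;m_j,X_j^0]$ tends to $0$ in $L^2$. So the real units driven by the $U_j^\sigma$ form a $\delta$-solution with $\delta\to0$. By Proposition~\ref{prop:stab} the inputs converge in $L^1$, hence in $L^2$, and Lemma~\ref{lem:two} completes the argument.

For $N=2$, $\sigma=0$ and real $W$, this equation is \eqref{eq:BM} after scaling and completing the squares, with $\delta_1=\eps a_{12}$ and $\delta_2=\eps a_{21}$. So the return round the torus is obtained by passing round the pole of the local system in the complex plane. It brings in just two more parameters, $\eps\kappa_{12}$ and $\eps\kappa_{21}$. They are independent of $\delta_1,\delta_2$, and of the same order as the distances between the equilibria near the cusp.

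\subsection{Long-time firing rates}

Theorem~\ref{thm:main} also constrains behaviour over infinite time, because it applies to every admissible solution. Fix $N$ and the coefficients \eqref{eq:coef}. Let $\mathcal R\subset\R^N$ be the closed convex hull of all limits of $n(T)/T$ along sequences of solutions of the canonical model with $T\to\infty$. {\em For each $\eta>0$ and all small enough $\eps$, every limit point as $\tau\to\infty$ of the rate vector $n(\tau)/\tau$ of an admissible solution of \eqref{eq:net} lies within $\eta$ of $\mathcal R$.}

Indeed, by Theorem~\ref{thm:main}(b) and compactness, for large $T$ every canonical solution has $n(T)/T$ within $\eta/2$ of $\mathcal R$. By \eqref{eq:y}, an admissible solution remains admissible at all later times, with a larger $K$. So Theorem~\ref{thm:main}(c) applies on each interval $[lT,(l+1)T+1]$, $l=0,1,\dots$. Once $C\eps^\gamma<1$, the two spike counts of each unit agree at some time in the last unit interval. Their increments over $[lT,(l+1)T]$ therefore differ by a constant independent of $T$. Taking $T$ large and averaging over $l$ proves the claim.

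\section{Conclusion}

We have shown that a weakly coupled network of SNIC units reduces to one singular model, with two real coefficients for each unit and one complex coefficient for each connection. The model is globally well posed, and the reduction is uniform in the size of the network. This uniformity gave a mean-field limit without any regularity of the initial distribution. With Lorentzian currents it led to a derivation of the QIF firing-rate equations from general smooth neurons.

The approximation holds over times of order $1/\eps$, and we have not tried to optimise the exponent $\gamma$, which decreases with $T$ in our proof. We have not classified the bifurcations of the canonical model. For two units that is now a problem with finitely many parameters, in which $\kappa_{12}$ and $\kappa_{21}$ should be kept alongside $\delta_1$ and $\delta_2$.

\section*{Appendix A: Estimates for a single driven unit}

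\begin{proof}[Proof of Lemma~\ref{lem:one}]
Introduce a Pr\"ufer angle by $u=R\sin\psi$ and $p=\omega R\cos\psi$, and put $q=\cos\psi-(U/\omega)\sin\psi$. From \eqref{eq:lin},
\begin{align*}
\psi'&=\omega Aq^2-Bq\sin\psi+(M/\omega)\sin^2\psi,\\
(\log R)'&=\omega Aq\sin\psi+(AU+B)q\cos\psi-(M/\omega)\sin\psi\cos\psi .
\end{align*}
Both right sides are bounded by $C(\omega+U^2/\omega)$, whose integral over $J$ is at most $C\omega h$. By \eqref{eq:u}, $\psi$ crosses multiples of $\pi$ only upwards. As $\omega h\ge1$, this proves (a).

For (b) we may assume $r\le\frac14$. Let $\Sigma=\{|\sin\psi|\le r\}$, and let $\Sigma_0$ be its subset where $|U|\le\omega/(4r)$. On $\Sigma_0$ we have $|q|\ge\frac12$. Everywhere we have $\psi'\ge\frac12\omega Aq^2-C\omega\sin^2\psi$. Hence
$$\frac{\omega}{8K}\operatorname{meas}\Sigma_0\le\int_\Sigma\psi'\,d\tau+C\omega r^2h .$$
By change of variable, the integral is that of the indicator of $\{|\sin\psi|\le r\}$ between the initial and final values of $\psi$. So it is at most $Cr\omega h$. By Chebyshev's inequality, $\Sigma\setminus\Sigma_0$ has measure at most $16r^2h$. Thus $\operatorname{meas}\Sigma\le Crh$. Since $X=U-\omega\cot\psi$, the inequality $|X|\ge\omega/r$ forces $|U|\ge\omega/(2r)$ or $|\sin\psi|\le2r$. This gives the rest of (b).

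By (a), $L-L_*=-\log|\sin\psi|+O(\omega h)$, and by (b), $\langle\log|\sin\psi|\rangle_4\le C$. Also by (b),
$$\langle\log(1+\eps|X|)\rangle_4^4\le\int_0^\infty4x^3\,\frac{C\eps\omega}{e^x-1}\,dx\le C\eps\omega .$$
This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
The vectors $\xi,\tilde\xi$ are bounded away from $0$. So the first inequality of \eqref{eq:LL} holds by continuity as long as $\sup|\xi-\tilde\xi|$ is below a small constant. Otherwise it holds because the angles are bounded.

For the second, $\big|\log|u|-\log|\tilde u|\big|\le|u-\tilde u|/\min(|u|,|\tilde u|)$. If $|\varphi-\tilde\varphi|\ge\pi$, then $|n-\tilde n|\le2|\varphi-\tilde\varphi|/\pi$. If $|\varphi-\tilde\varphi|<\pi$ and $n\ne\tilde n$, then $|n-\tilde n|=1$ and $u\tilde u\le0$, so the quotient in \eqref{eq:LL} is at least $1$.

Under the last hypothesis of the lemma we may assume $\delta\le1$, and Gronwall's inequality gives $\sup|\xi-\tilde\xi|\le C\delta$. Where $\min(|u|,|\tilde u|)\ge\delta^{1/2}$ we have $|L-\tilde L|\le C\delta^{1/2}$. The remaining set has measure at most $C\delta^{1/2}$, and the outputs are bounded in $L^4$. So it contributes at most $C\delta^{1/8}$ to the $L^2$ norm.

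Finally, the functions $u$ are bounded in $H^1$, so any sequence of them has a uniformly convergent subsequence. The same splitting shows that $\log|u|$ is then Cauchy in $L^2$. The counts $n$ are monotone and bounded, so they are precompact in $L^2$ by Helly's theorem.
\end{proof}

\section*{Appendix B: Exact Riccati form of a coupled unit}

We prove Lemma~\ref{lem:exact}, dropping the index $j$.

While all units are in their neighbourhoods $\cN$, the perturbation of $f$ in \eqref{eq:net} is at most $C(\eps|z|+\eps s+\eps^2\Lambda^2)$. Compare the solution with the uncoupled flow over successive steps of a fixed length, long enough for that flow to halve the distance to $\Gamma$. Gronwall's inequality on each step gives, as long as $y$ remains small,
$$y(t)\le Ce^{-t/C}y(0)+C\int_0^te^{-(t-t')/C}\big(\eps|z|+\eps s+\eps^2\Lambda^2\big)\,dt' .$$
Thus $y\le C\eps\Lambda\le C\eps_1$. If $\eps_1$ is small, no unit can leave its neighbourhood, so the solution is global. Young's inequality for convolutions gives the second bound in \eqref{eq:y}.

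Now we expand $\dot\theta$. The point of $\Gamma$ with the same angle as $z$ is within $Cy$ of $z$. The function $D\theta\,f$ has zero derivative at $0$, because $f(0)=0$ and $\ell Df(0)=0$. Hence
$$D\theta\,f(z)=A_0\sin^2\theta+O\big(y|\sin\theta|+y^2\big).$$
The functions $g_k(z,\hat z)=D\theta(z)G_{jk}(z,\hat z)$ satisfy
\begin{gather*}
g_k(z,\hat z)=g_k(0,\hat z)+g_k(z,0)+O(w_{jk}|z||\hat z|),\\
\sum_kg_k(z,0)=b\sin\theta\cos\theta+O(\sin^2\theta+y).
\end{gather*}
Also $D\theta\,H(z)=m+O(\Lambda^2(|\sin\theta|+y))$. Adding these,
$$\dot\theta=A_0\sin^2\theta+\eps b\sin\theta\cos\theta+\eps^2(I+m)+E_0+E_1\sin\theta+E_2\sin^2\theta,$$
for measurable functions of time with
$$|E_0|\le C\eps\Lambda y,\qquad|E_1|\le C(y+\eps s+\eps^2\Lambda^2),\qquad|E_2|\le C\eps .$$
Define
$$A=A_0+\eps^2(I+m)+E_0+E_1\sin\theta+E_2,\qquad B=b+\frac{E_1\cos\theta}{\eps},\qquad M=m+\frac{E_0}{\eps^2}.$$
Since $\eps|I|\le Cs$, we have $|A-A_0|\le C\eps\Lambda$. The bounds in (a) follow for small $\eps_1$. Using $\sin^2\theta+\cos^2\theta=1$, we have exactly
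\begin{equation}\label{eq:theta}
\theta'=\eps^{-1}A\sin^2\theta+B\sin\theta\cos\theta+\eps(I+M)\cos^2\theta .
\end{equation}

Solve $u'=Aq$, $q'=Bq-(I+M)u$, with $(u,-\eps q)$ initially a non-zero multiple of $(\cos\theta,\sin\theta)$. The polar angle of $(u,-\eps q)$ satisfies \eqref{eq:theta}, so it equals $\theta$ modulo $\pi$ for all time. Thus $X=-q/u$, and the zeros of $u$ are the spikes. With $p=q+Uu$ we obtain \eqref{eq:lin}. This proves (a).

For (b), put
$$Q=-\tfrac12\log(u^2+\eps^2q^2)=-\log|u|+\log|\cos\theta| .$$
Differentiation gives
$$Q'=\eps^{-1}A\sin\theta\cos\theta-B\sin^2\theta-\eps(I+M)\sin\theta\cos\theta .$$
By \eqref{eq:chi}, $g(z)=\chi A_0\sin^2\theta+a(g)A_0\sin\theta\cos\theta+O(y)$. Lift $\theta$ to $\R$ and put $\Psi(\theta)=\int_0^\theta\chi$. Combining these formulae with \eqref{eq:theta},
$$\eps^{-1}g(z)=\big(a(g)Q+\Psi(\theta)\big)'+\hat\rho,\qquad|\hat\rho|\le C\big(y/\eps+\Lambda|\sin\theta|+s+\eps\Lambda^2\big).$$
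This gives both bounds on $\hat\rho$.

The angle $\theta$ crosses $\pi/2+\pi\Z$ only upwards, so $\lfloor\theta/\pi+\frac12\rfloor-n$ is constant. Moreover $\Psi(\theta)=\kappa(g)\lfloor\theta/\pi+\frac12\rfloor+O(|\sin\theta|)$. Both $|\sin\theta|$ and $\big|\log|\cos\theta|\big|$ are at most $2\log(1+\eps|X|)$. Since $\re(c(g)L)=-a(g)\log|u|+\kappa(g)n$, integration gives \eqref{eq:out} for $t_0=0$. A delay adds
$$\int_{-t_0}^0g(z)\,dt-\int_{\tau/\eps-t_0}^{\tau/\eps}g(z)\,dt .$$
We put the first term in the constant and the second in $\rho$. For a prepared solution with $u(0)=1$ we have $L(0)=0$. The constant is then $-\rho(0)$, which has the stated bound.

\section*{Appendix C: Averages over Lorentzian laws}

Fix a real $U\in L^2[0,T]$ and a real $b$. Solve \eqref{eq:lin} with $A=1$, $B=b$, $M=m$ and $\xi(0)=(1,-x)$, now for complex $m$ and $x$ in the closed upper half-plane. The solution is entire in $(m,x)$. The function $\mathcal J=-\im(p\bar u)$ satisfies
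$$\mathcal J'=b\mathcal J+|u|^2\im m,\qquad \mathcal J(0)=\im x .$$
So $\mathcal J\ge0$. It follows that $|iu-p|^2=|u|^2+|p|^2+2\mathcal J>0$, and that $Y=-p/u$ has $\im Y\ge0$. Where $u(\tau)\ne0$, define
$$F(\tau;m,x)=\Log(Y+i)-\log(iu-p).$$
The first logarithm is the principal one, and the second is continued in $\tau$ from $\Log(x+i)$. Then $e^{-F}=u$, and $F$ is continuous in $(m,x)$.

For real $(m,x)$, the imaginary part of $F$ is constant between spikes. It increases by $\pi$ at each spike, as $Y$ passes from $+\infty$ to $-\infty$. Hence $F=L[U;m,x]$.

For $\im m>0$ we have $\mathcal J>0$ when $\tau>0$, so $u$ never vanishes. Then $F$ is holomorphic in each parameter in the open half-plane, and
$$F(\tau)=\int_0^\tau W,\qquad\text{where }\ W=-u'/u=Y+U .$$
Here $\im W>0$ for $\tau>0$, so $\im F\ge0$.

We use the following consequence of Smirnov's theorems \cite[Theorems 2.11, 3.1 and 3.2]{Du}, transferred from the disc. Suppose a holomorphic function on the upper half-plane has non-negative imaginary part, and its boundary values are integrable for $\cC_\zeta$, where $\im\zeta>0$. Then their integral is its value at $\zeta$.

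By \eqref{eq:env} and Fubini's theorem, $L[U;m,x](\tau)$ is integrable for $\cC_\zeta\times\cC_v$ at almost every $\tau$. For fixed $\tau$ and real $x$, the zeros of $u$ as a function of $m$ are isolated, so $L$ is almost everywhere the boundary value of $F$. We apply the statement above first in $m$, and then in $x$ if $\im v>0$. This gives
$$\iint L[U;m,x](\tau)\,d\cC_\zeta(m)\,d\cC_v(x)=F(\tau;\zeta,v),$$
which is \eqref{eq:avg}.

Finally, let $U$ be a fixed point of $\cP$. Then
$$U_\alpha=\re\sum_\beta c_{\alpha\beta}\int F_\beta(\tau;\zeta_\beta,v)\,d\varrho_\beta(v),$$
which is continuous and vanishes at $\tau=0$. So $W_\alpha=Y_\alpha+U_\alpha$ is continuous in $(\tau,v)$, with $W_\alpha(0,v)=v$. Hence $U_\alpha$ is $C^1$, with $U_\alpha'=\re\sum_\beta c_{\alpha\beta}\widehat W_\beta$. Equation \eqref{eq:lin} gives $Y_\alpha'=W_\alpha^2+b_\alpha W_\alpha+\zeta_\alpha$. Adding the last two equations gives \eqref{eq:Wv}.

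\end{document}
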